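\documentclass[journal,draftclsnofoot,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[noadjust]{cite}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vs}{\mathbf{s}}
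\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\kp}{k_+}
\newcommand{\km}{k_-}
\newcommand{\BALL}{\cB(n,t,\kp,\km)}
\newcommand{\eqdef}{\triangleq}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\red}{red}

\begin{document}
\title{The Redundancy of Reconstruction Codes for Limited-Magnitude Errors with Large Magnitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study codes over the integers in which any $N$ distinct reads, each with at most $t$ $(\kp,\km)$-limited-magnitude errors, leave at most $L$ candidate codewords. For large $t$ and large magnitudes, we determine the asymptotically optimal redundancy as a function of $N$ and $L$. The answer does not depend on $\km$. In particular, correcting asymmetric errors takes twice the redundancy given by the sphere-packing bound. The converse holds for arbitrary codes, and its error term is $O(t^{2/3})$ symbols. It also determines, up to a lower-order term, the exponent in the problem of Gowers and Long on $s$-comparable tuples. For lattice codes with unique reconstruction, we reduce the error term to $O(\sqrt{t})$ and show that this order is best possible. Finally, we extend the $\kp^{3/2}$ lattice packings of Stein and Hickerson to any number of errors.
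\end{abstract}

\section{Introduction}
\IEEEPARstart{I}{n} Levenshtein's \emph{sequence-reconstruction problem}~\cite{Lev01}, a receiver holds several distinct noisy copies of one codeword and must identify that codeword. The model fits DNA-based storage, where a strand is normally read many times. Three resources may be traded against each other: the redundancy of the code, the number of reads, and the size of the list that the receiver may return. Lists were studied in~\cite{YaaBru19,JunLaiLeh21}, and codes designed for a prescribed number of reads were studied in~\cite{CaiKiaNguYaa22}.

We consider \emph{limited-magnitude errors}, in which at most $t$ entries of a vector in $\Z^n$ are raised by at most $\kp$ or lowered by at most $\km\leq\kp$. Wei and Schwartz~\cite{WeiSch21} initiated the study of reconstruction for this channel. They related the number of reads to the minimum distance of the code, and gave reconstruction and list-reconstruction algorithms. They also posed the design problem, which asks how dense a code can be for a given number of reads. They treated lattice codes for a single error, and left the general case open.

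With one read and no list, the design problem asks for the densest packing of the error ball. Its behavior for large magnitudes has long been studied in the asymmetric case $\km=0$. For $t=1$ and fixed $n\geq3$, Stein and Hickerson~\cite{Ste84,HicSte86} showed that the least index of a lattice packing has order $\kp^{3/2}$. The case $n=3$, $t=1$ without the lattice assumption is Stein's tripod problem~\cite{Tis07,AroDujMorOomSil19}. For general $t$, packings correspond to the \emph{$s$-comparable sets} of Gowers and Long~\cite{GowLon21}, with $s=t+1$. The general upper bound in~\cite{GowLon21} has the same exponent as the sphere-packing bound, and it corresponds to a redundancy of $t\log\kp$. Reed--Solomon codes, which ignore the direction of the errors, use $2t\log\kp$.

In this paper, we close this gap asymptotically, and we do so with multiple reads and with lists. For $N\leq(\kp/2)^t$ reads and list size $L$, we show that the optimal redundancy is
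\begin{equation}\label{eq:intro}
(1+o(1))\min\left\{n\log\kp,\ \ t\log\kp+\frac1L\log\frac{\kp^t}{N}\right\}
\end{equation}
whenever $t,\kp\to\infty$, $n/t=\kp^{o(1)}$ and $L=\kp^{o(t)}$. This holds for every $0\leq\km\leq\kp$, and $t$ and $\kp$ may grow at any relative speed. Theorem~\ref{thm:main} is an explicit form of~\eqref{eq:intro}. It shows that knowing the direction of the errors saves only $O(t^{2/3})$ symbols of redundancy. For lattice codes with $L=1$ we improve this to $O(\sqrt t)$, and we construct lattice packings of length $2t$ that save $\Omega(\sqrt t)$ symbols. For every length we also construct lattice packings of index $O(\kp^{2t-1/2})$, which for $t=1$ recovers the order found in~\cite{Ste84,HicSte86}.

The main part of~\eqref{eq:intro} is the converse. If errors may go in both directions by comparable amounts, it follows from the pigeonhole argument behind the generalized Singleton bound~\cite{ShaTam20}, where a received word copies each of $L+1$ codewords on an equal share of the coordinates. If $\km=0$, the received word can copy only the codeword that is \emph{largest} in a given coordinate. We must therefore find codewords that share the coordinate-wise maximum almost equally. Over a fixed alphabet, statements of this kind are known from the work of Koml\'os~\cite{Kom90} and from Plotkin-type theorems~\cite{GowLon21,WanBudBogJag19,ZhaBudJag20}. Those theorems are suited to the case where $t$ is sufficiently large in terms of $\kp$. We prove a bound that is polynomial in the alphabet size, with an exponent that depends on the relative accuracy but not on the length.

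Our results have two limitations. For non-lattice codes, the worst-case saving is located only between $\Omega(\sqrt t)$ and $O(t^{2/3})$. Also, we do not settle the regime of fixed $t,\kp,\km$ and $n\to\infty$~\cite{WeiWanSch21}. That regime contains the problem of nonbinary codes of fixed distance, which was recently solved to first order for two errors~\cite{Yek26} and is open in general.

The rest of the paper has five sections. Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:share} we prove the theorem on sharing the maximum and apply it to comparable sets. Section~\ref{sec:main} establishes~\eqref{eq:intro}. Section~\ref{sec:lattice} gives the sharper bound for lattice codes, and Section~\ref{sec:constr} gives the two constructions.

\section{Preliminaries}\label{sec:prelim}
Throughout, $n\geq t\geq1$ and $\kp\geq\km\geq0$ are integers, and $\kp\geq2$. Logarithms are natural unless a base is shown. We write $[a,b]$ for the set of integers between $a$ and $b$, $\vx[i]$ for the $i$-th entry of a vector $\vx$, $\wt(\vx)$ for its Hamming weight, and $\ve_i$ for the $i$-th unit vector. As in~\cite{WeiSch21}, the error ball is
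\[
\BALL\eqdef\{\vx\in[-\km,\kp]^n : \wt(\vx)\leq t\}.
\]
With $q\eqdef\kp+\km+1$, its size $V$ satisfies
\begin{equation}\label{eq:V}
\kp^t\leq V=\sum_{i=0}^t\binom ni(q-1)^i\leq\left(\frac{2en}{t}\right)^t\kp^t.
\end{equation}

\begin{definition}
Let $N,L\geq1$ be integers. A set $\cC\subseteq\Z^n$ is an \emph{$(N,L)$-reconstruction code} if all distinct $\vx_1,\dots,\vx_{L+1}\in\cC$ satisfy
\[
\abs*{\bigcap_{a=1}^{L+1}\big(\vx_a+\BALL\big)}<N.
\]
\end{definition}

In other words, any $N$ distinct reads are consistent with at most $L$ codewords. A $(1,1)$-reconstruction code is a packing of $\BALL$, that is, an error-correcting code. The \emph{density} and the \emph{redundancy} of $\cC$ are
\[
\delta(\cC)\eqdef\limsup_{a\to\infty}\frac{\abs{\cC\cap[-a,a]^n}}{(2a+1)^n},\qquad \red(\cC)\eqdef-\log\delta(\cC).
\]
We refer to $\log\kp$ units of redundancy as one symbol. The infimum of $\red(\cC)$ over all $(N,L)$-reconstruction codes is denoted by $R(n,t,\kp,\km;N,L)$.

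\begin{definition}[\cite{GowLon21}]
Two integer vectors are \emph{$s$-comparable} if one of them is strictly smaller than the other in at least $s$ coordinates. We denote by $G_{r,s}(h)$ the largest size of a subset of $[0,h-1]^r$ in which every two distinct vectors are $s$-comparable.
\end{definition}

\begin{proposition}[\cite{CasSchBohBru10}]\label{prop:criterion}
A set $\cC\subseteq\Z^n$ is a packing of $\cB(n,t,\kp,0)$ if and only if all distinct $\vx,\vy\in\cC$ with $\norm{\vx-\vy}_\infty\leq\kp$ are $(t+1)$-comparable.
\end{proposition}

\subsection{Lattice Codes}
A \emph{lattice} is a subgroup $\Lambda\subseteq\Z^n$ of finite index, and its redundancy is $\log\abs{\Z^n/\Lambda}$. A finite Abelian group $G$ and a vector $\vs\in G^n$ define the lattice $\{\vx\in\Z^n:\vx\cdot\vs=0\}$. Its index is $\abs G$ if the entries of $\vs$ generate $G$. By Proposition~\ref{prop:criterion}, a lattice is a packing of $\cB(n,t,\kp,0)$ exactly when each of its non-zero vectors in $[-\kp,\kp]^n$ has more than $t$ positive entries or more than $t$ negative entries.

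\section{Sharing the Coordinate-Wise Maximum}\label{sec:share}
Given vectors $\vx_1,\dots,\vx_m$, we say that $\vx_a$ \emph{leads} in coordinate $i$ if $\vx_a[i]=\max_b\vx_b[i]$. Several vectors may lead in the same coordinate. In this section we show that every large set contains $m$ distinct vectors, each of which leads in nearly a $1/m$ fraction of the coordinates or more.

Independent samples from any distribution have this property in expectation. We need a distribution for which the number of leads is concentrated, and which is spread out enough for the samples to be distinct. We obtain both properties by maximizing an entropy functional. The functional comes from the entropy form of the Brascamp--Lieb inequalities~\cite{CarCor09}. The passage to a variance inequality is analogous to the passage from hypercontractivity to maximal correlation~\cite{AhlGac76}.

\begin{lemma}\label{lm:distribution}
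Let $\cT\subseteq[0,h-1]^r$ be non-empty and let $\lambda>0$. There is a probability distribution $\mu$ on $\cT$ with the following properties.
\begin{enumerate}
\item $\mu(\vx)\leq h^{\lambda r}/\abs{\cT}$ for all $\vx\in\cT$.
\item Let $\vX_1,\dots,\vX_m$ be independent samples from $\mu$. For each $i\in[1,r]$, let $\varphi_i$ be a real function of $(\vX_1[i],\dots,\vX_m[i])$. Then
\[
\Var\left(\sum_{i=1}^r\varphi_i\right)\leq\frac1\lambda\sum_{i=1}^r\Var(\varphi_i).
\]
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
For a distribution $\mu$ on $\cT$ with marginals $\mu_1,\dots,\mu_r$, define
\[
\Phi(\mu)\eqdef H(\mu)-\lambda\sum_{i=1}^rH(\mu_i),
\]
where $H$ is the Shannon entropy. By compactness, $\Phi$ has a maximizer $\mu$. Comparison with the uniform distribution gives
\begin{equation}\label{eq:Philow}
\Phi(\mu)\geq\log\abs{\cT}-\lambda r\log h.
\end{equation}

We work in $L^2(\mu)$. Let $P_i$ be the conditional expectation given the $i$-th coordinate, which is an orthogonal projection. If $\E f=0$ and $\abs{\varepsilon}$ is small, then $(1+\varepsilon f)\mu$ is a distribution on $\cT$ with marginals $(1+\varepsilon P_if)\mu_i$. Expanding the entropies, we get
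\[
\Phi\big((1+\varepsilon f)\mu\big)=\Phi(\mu)+\varepsilon\,\E[f\psi]-\frac{\varepsilon^2}{2}\left(\norm f^2-\lambda\sum_{i=1}^r\norm{P_if}^2\right)+O(\abs\varepsilon^3),
\]
where $\psi(\vx)\eqdef-\log\mu(\vx)+\lambda\sum_i\log\mu_i(\vx[i])$ on the support of $\mu$.

The linear term vanishes for every such $f$. Hence $\psi$ is constant on the support, and it equals its mean $\Phi(\mu)$. Since $-\log\mu(\vx)\geq\psi(\vx)$, the first property follows from~\eqref{eq:Philow}. The quadratic term is non-positive, so
\begin{equation}\label{eq:spectral}
\lambda\sum_{i=1}^r\norm{P_if}^2\leq\norm f^2\qquad\text{whenever }\E f=0.
\end{equation}

Next, we extend~\eqref{eq:spectral} to $m$ samples. Let $F\in L^2(\mu^{\otimes m})$ have mean zero. Let $P_i^{(a)}$ denote $P_i$ acting on the $a$-th sample. The product $\Pi_i\eqdef P_i^{(1)}\cdots P_i^{(m)}$ is the conditional expectation given $(\vX_1[i],\dots,\vX_m[i])$. Write $F=\sum_{a=1}^mF_a$, where
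\[
F_a\eqdef\E[F\mid\vX_1,\dots,\vX_a]-\E[F\mid\vX_1,\dots,\vX_{a-1}].
\]
The maps $F\mapsto F_a$ are mutually orthogonal projections. They commute with $\Pi_i$, because $P_i$ commutes with taking the mean. Moreover, $F_a$ has mean zero in the $a$-th sample when the other samples are fixed. Applying~\eqref{eq:spectral} in that sample, we obtain
\[
\lambda\sum_i\norm{\Pi_iF}^2=\lambda\sum_a\sum_i\norm{\Pi_iF_a}^2\leq\lambda\sum_a\sum_i\norm{P_i^{(a)}F_a}^2\leq\sum_a\norm{F_a}^2=\norm F^2.
\]

For the second property, we may assume that $\E\varphi_i=0$ for all $i$. Take $F=\sum_i\varphi_i$. Since $\Pi_i\varphi_i=\varphi_i$, the Cauchy--Schwarz inequality gives
\[
\norm F^2=\sum_i\langle\Pi_iF,\varphi_i\rangle\leq\lambda^{-1/2}\norm F\left(\sum_i\norm{\varphi_i}^2\right)^{1/2},
\]
and the claim follows.
\end{IEEEproof}

\begin{theorem}\label{thm:share}
Let $m\geq2$ be an integer and let $\Delta>0$. If $\cT\subseteq[0,h-1]^r$ and
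\[
\abs{\cT}\geq m^2h^{2r^2/\Delta^2},
\]
then $\cT$ contains $m$ distinct vectors, each of which leads in at least $r/m-\Delta$ coordinates.
\end{theorem}

\begin{IEEEproof}
Apply Lemma~\ref{lm:distribution} with $\lambda=2r/\Delta^2$, and draw $\vX_1,\dots,\vX_m$ independently from $\mu$. Every vector has probability at most $1/m^2$. Thus, the probability that two of the samples coincide is at most $\binom m2/m^2<1/2$.

If $\vX_a$ leads in coordinate $i$, let $\varphi_{i,a}$ be the reciprocal of the number of samples that lead there. Otherwise, let $\varphi_{i,a}=0$. Then $\sum_a\varphi_{i,a}=1$, so $\E\varphi_{i,a}=1/m$ by symmetry, and $\sum_a\Var(\varphi_{i,a})\leq\E\sum_a\varphi_{i,a}^2\leq1$. The sample $\vX_a$ leads in at least $Y_a\eqdef\sum_i\varphi_{i,a}$ coordinates. We have $\E Y_a=r/m$, and by Lemma~\ref{lm:distribution},
\[
\sum_{a=1}^m\Var(Y_a)\leq\frac r\lambda=\frac{\Delta^2}2.
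\]
By Chebyshev's inequality, the probability that $Y_a<r/m-\Delta$ for some $a$ is at most $1/2$. Hence, with positive probability, the samples are distinct and each of them leads often enough.
\end{IEEEproof}

The general bounds on comparable sets in~\cite{GowLon21} are $h^{r/s}\leq G_{r,s}(h)\leq h^{r-s+1}$, where the first holds when $h$ is an $s$-th power, and the second can be improved by a factor of $\exp(\Omega(\log^*h))$. The case $m=2$ of Theorem~\ref{thm:share} gives the following.

\begin{corollary}\label{cor:comparable}
Let $h\geq2$. If $r<2s$, then
\[
G_{r,s}(h)\leq h^{8r^2/(2s-r)^2}.
\]
If $r\geq2s$, then
\[
G_{r,s}(h)\leq h^{r-2s+6s^{2/3}+1},
\]
whereas $G_{r,s}(h)\geq h^{r-2s+2}$ for every prime power $h\geq r$.
\end{corollary}

\begin{IEEEproof}
Let $r<2s$ and $0<\Delta<s-r/2$. Two vectors that both lead in at least $r/2-\Delta>r-s$ coordinates are not $s$-comparable. Letting $\Delta\to s-r/2$ in Theorem~\ref{thm:share} gives the first bound with an extra factor of $4$. Concatenating base-$h$ digits in each coordinate shows that $G_{r,s}(h)^a\leq G_{r,s}(h^a)$, as in~\cite{GowLon21}. Letting $a\to\infty$ removes the factor.

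Now let $r\geq2s$ and $r'\eqdef2s-\ceil{4s^{2/3}}$. If $r'\leq0$, the second bound is trivial. Otherwise, fixing $r-r'$ coordinates gives
\[
G_{r,s}(h)\leq h^{r-r'}G_{r',s}(h)\leq h^{r-r'+2s^{2/3}}.
\]
For the lower bound, take a Reed--Solomon code with minimum Hamming distance $2s-1$, under any ordering of its alphabet.
\end{IEEEproof}

\section{The Redundancy of Reconstruction Codes}\label{sec:main}
In this section we prove~\eqref{eq:intro}. We begin with the existence of good codes, which follows from the standard deletion method.

\begin{lemma}\label{lm:existence}
For $1\leq N\leq V$ and $L\geq1$,
\[
R(n,t,\kp,\km;N,L)\leq\min\left\{n\log q,\ \ \log V+\frac1L\log\frac VN+2\right\}.
\]
\end{lemma}

\begin{IEEEproof}
The lattice $q\Z^n$ is a packing, which gives the first bound.

Call an $(L+1)$-subset of $\Z_q^n$ \emph{bad} if the Hamming balls of radius $t$ around its elements have at least $N$ common points. Each point lies in $V$ balls, so there are at most $q^nV^{L+1}/N$ bad sets. Select each element of $\Z_q^n$ independently with probability $p\eqdef(N/(2V^{L+1}))^{1/L}$, and then delete one element from each bad set that was selected in full. The expected number of remaining elements is at least
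\[
pq^n-p^{L+1}q^nV^{L+1}/N=pq^n/2.
\]
Fix an outcome of at least this size, and let $\cC$ be its preimage in $\Z^n$. Then $\delta(\cC)\geq p/2$, so $\red(\cC)$ is at most the second bound.

Reduction modulo $q$ maps each translate of $\BALL$ bijectively onto a Hamming ball. Distinct codewords with intersecting error balls differ by less than $q$ in every coordinate, so they remain distinct modulo $q$. Hence, $\cC$ is an $(N,L)$-reconstruction code.
\end{IEEEproof}

We now turn to the converse. For the rest of the paper, set
\[
h\eqdef\floor{\kp/2}+1,
\]
so that $h\geq2$ and $\kp/2<h\leq\kp$. For $t\leq r\leq n$, an \emph{$r$-box} is an integer translate of $[0,h-1]^r\times\{0\}^{n-r}$.

\begin{lemma}\label{lm:intersection}
Let $t\leq r\leq n$ and $d\eqdef t-L(r-t)\geq0$. Suppose that $\vx_1,\dots,\vx_{L+1}$ lie in a common $r$-box, and that each of them leads in at least $r-t$ of the first $r$ coordinates. Then their error balls have at least $h^d$ common points.
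\end{lemma}

\begin{IEEEproof}
We may assume that the box is $[0,h-1]^r\times\{0\}^{n-r}$. For each $a$, choose a set $A_a\subseteq[1,r]$ of exactly $r-t$ coordinates in which $\vx_a$ leads. Let $J\eqdef[1,r]\setminus\bigcup_aA_a$. Then $\abs J\geq r-(L+1)(r-t)=d$.

Consider any $\vz$ with $\vz[i]\in[h-1,\kp]$ for $i\in J$, and $\vz[i]=\max_a\vx_a[i]$ for $i\notin J$. Since $2(h-1)\leq\kp$, there are at least $h^d$ such vectors. For every $a$, the entries of $\vz-\vx_a$ lie in $[0,\kp]$, and they vanish outside the $t$ coordinates of $[1,r]\setminus A_a$. Hence, $\vz\in\vx_a+\BALL$.
\end{IEEEproof}

\begin{lemma}\label{lm:converse}
Let $\cC$ be an $(N,L)$-reconstruction code with $N\leq h^t$. Then
\begin{equation}\label{eq:weak}
\red(\cC)\geq t\log h-\log L.
\end{equation}
Moreover, if $t\leq r\leq n$, $d\eqdef t-L(r-t)>0$ and $N\leq h^d$, then
\begin{equation}\label{eq:strong}
\red(\cC)\geq\left(r-\frac{2(L+1)^2r^2}{d^2}\right)\log h-2\log(L+1).
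\end{equation}
\end{lemma}

\begin{IEEEproof}
The space $\Z^n$ can be partitioned into $r$-boxes, each with $h^r$ points. Thus, it suffices to bound the number of codewords in one box. For $r=t$, the condition on leads in Lemma~\ref{lm:intersection} is vacuous. A $t$-box therefore contains at most $L$ codewords, which proves~\eqref{eq:weak}.

For~\eqref{eq:strong}, let $m=L+1$ and $\Delta=d/m$, so that $r/m-\Delta=r-t$. If an $r$-box contained at least $m^2h^{2r^2/\Delta^2}$ codewords, then Theorem~\ref{thm:share} would give $L+1$ distinct codewords that satisfy the hypothesis of Lemma~\ref{lm:intersection}. Their error balls would have at least $h^d\geq N$ common points, a contradiction.
\end{IEEEproof}

\begin{theorem}\label{thm:main}
Let $1\leq N\leq h^t$, $L\geq1$ and $j\eqdef\ceil{\log_hN}$. Define
\[
\rho\eqdef\min\left\{n\log\kp,\ \ t\log\kp+\frac1L\log\frac{\kp^t}N\right\},\qquad
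\eta\eqdef\min\left\{6t^{2/3},\ \frac{8(L+1)^2t^2}{j^2}\right\},
\]
where the second term in $\eta$ is omitted if $j=0$. Then, for every $0\leq\km\leq\kp$,
\[
\rho-(\eta+2)\log\kp-2t-2\log(L+1)\ \leq\ R(n,t,\kp,\km;N,L)\ \leq\ \rho+2t\log\frac{2en}t+2.
\]
\end{theorem}

\begin{IEEEproof}
We first prove the upper bound. If $\rho=n\log\kp$, then $n\leq2t$, and so $n\log q\leq\rho+2t\log3$. Otherwise, we substitute~\eqref{eq:V} into the second bound of Lemma~\ref{lm:existence}. The claim follows in both cases.

For the lower bound, let $\cC$ be an $(N,L)$-reconstruction code, and let
\[
u\eqdef\min\left\{n-t,\frac{t-j}L\right\}.
\]
Note that $0\leq u\leq t$. We claim that
\begin{equation}\label{eq:claim}
\red(\cC)\geq(t+u-1-\eta)\log h-2\log(L+1).
\end{equation}
It suffices to prove this for each of the two terms in the definition of $\eta$.
\begin{enumerate}
\item Consider the term $6t^{2/3}$. If $u<4t^{2/3}$, then~\eqref{eq:weak} suffices. Otherwise, take $r=t+\floor{u-4t^{2/3}}$ in Lemma~\ref{lm:converse}. Then $t\leq r\leq\min\{n,2t\}$ and $d\geq j+4Lt^{2/3}$. Hence, $N\leq h^d$ and $2(L+1)^2r^2/d^2\leq2t^{2/3}$, so~\eqref{eq:strong} gives the claim.
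\item Consider the second term, where $j\geq1$. Take $r=t+\floor u$. Then $t\leq r\leq\min\{n,2t\}$ and $d\geq j$, so~\eqref{eq:strong} gives the claim again.
\end{enumerate}

Since $j\leq\log_hN+1$, we have
\[
(t+u+1)\log h\geq\min\left\{n\log h,\ \ t\log h+\frac1L\log\frac{h^t}N\right\}\geq\rho-2t.
\]
The last inequality uses $\log h\geq\log\kp-1$, together with the fact that $n\leq2t$ if the minimum is attained by its first term. Substituting this into~\eqref{eq:claim} and using $h\leq\kp$ completes the proof.
\end{IEEEproof}

Since $\rho\geq t\log\kp$, Theorem~\ref{thm:main} implies~\eqref{eq:intro}. If $L$ is fixed and $N\geq\kp^{\varepsilon t}$ for a fixed $\varepsilon>0$, then $\eta$ is bounded independently of $t$. In that range, the coefficient of $\log\kp$ in the optimal redundancy is determined up to an additive constant.

\begin{remark}
For error correction, the restriction $n/t=\kp^{o(1)}$ in~\eqref{eq:intro} can be relaxed. Let $2t\leq n\leq\kp$, and let $p$ be a prime with $2\kp<p\leq4\kp$. The preimage in $\Z^n$ of a Reed--Solomon code over $\Z_p$ with $2t$ parity checks is a packing of redundancy $2t\log p$. Hence, $R(n,t,\kp,\km;1,1)=(2+o(1))\,t\log\kp$ as $t\to\infty$, uniformly over $2t\leq n\leq\kp$.
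\end{remark}

\section{A Sharper Bound for Lattice Reconstruction Codes}\label{sec:lattice}
In this section we replace $t^{2/3}$ by $\sqrt t$ for lattice codes with $L=1$. For $\vx\in\Z^r$, define the \emph{imbalance}
\[
\sigma(\vx)\eqdef\sum_{i=1}^r\sgn(\vx[i]).
\]
Suppose that all short non-zero lattice vectors have a large imbalance. A path of small lattice steps from positive to negative imbalance must then change many signs in a single step. At that step, many entries are close to zero. Counting such paths shows that many sides of a box can be shortened at once, at about the cost of shortening one.

\begin{lemma}\label{lm:latticecount}
For every $r\geq1$ there is a constant $C_r$ with the following property. Let $b,\Delta\geq1$ be integers. Let $\Lambda\subseteq\Z^r$ be a lattice in which $\abs{\sigma(\vx)}\geq\Delta$ for every non-zero $\vx$ with $\norm{\vx}_\infty\leq2b$. Then
\[
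\abs*{\Lambda\cap[-b,b]^r}\leq C_r\,b^{2r/\Delta}.
\]
\end{lemma}

\begin{IEEEproof}
Consider real boxes $P=\{\vx\in\R^r:\abs{\vx[i]}\leq b_i\text{ for all }i\}$, and write $v(P)\eqdef\prod_ib_i$. For every subgroup $\Gamma\subseteq\Z^r$ and every integer $a\geq1$,
\begin{equation}\label{eq:doubling}
\abs{\Gamma\cap aP}\leq(2a)^r\abs{\Gamma\cap P}.
\end{equation}
Indeed, $aP$ is covered by $(2a)^r$ translates of $\frac12P$, and two points of the same translate differ by an element of $P$.

Call $P$ \emph{admissible} if $1\leq b_i\leq b$ for all $i$. Define
\[
K_0\eqdef1,\qquad K_{s+1}\eqdef144\,(64rK_s)^r,\qquad C_r\eqdef(2rK_r)^r.
\]
We claim that if $P$ is admissible and $\abs{\Lambda\cap P}>C_r$, then there is an admissible $P'$ with
\begin{equation}\label{eq:step}
v(P')\leq\frac{v(P)}2\qquad\text{and}\qquad\frac{\abs{\Lambda\cap P}}{v(P)^{2/\Delta}}\leq\frac{\abs{\Lambda\cap P'}}{v(P')^{2/\Delta}}.
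\end{equation}
The lemma follows by starting from $b_1=\dots=b_r=b$ and iterating. Since $v\geq1$ on admissible boxes, the process stops, and the final ratio is at most $C_r$.

To prove the claim, let $W_s$ be the real span of $\Lambda\cap\frac1{rK_s}P$. These spaces decrease with $s$, so $W_s=W_{s+1}$ for some $s\in[0,r]$. Set $W\eqdef W_s$, $K\eqdef K_{s+1}$, $\Gamma\eqdef\Lambda\cap W$ and $S\eqdef\Gamma\cap P$. By~\eqref{eq:doubling},
\begin{equation}\label{eq:toS}
\abs{\Lambda\cap P}\leq(2rK_s)^r\abs S.
\end{equation}
In particular, $S\neq\{\zero\}$. Let $S_+$ and $S_-$ be the sets of vectors in $S$ with positive and negative imbalance, respectively. Then $\abs{S_+}=\abs{S_-}=(\abs S-1)/2\geq\abs S/3$.

The space $W$ has a basis in $\Lambda\cap\frac1{rK}P$. By rounding coefficients, we can fix for each $\vw\in W$ a vector $\pi(\vw)\in\Gamma$ with $\vw-\pi(\vw)\in\frac1KP$. For $\vw\in\Gamma$ we take $\pi(\vw)=\vw$. Given $(\vx,\vy)\in S_+\times S_-$, define a path from $\vx$ to $\vy$ by
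\[
\vp_a\eqdef\vx+\pi\left(\frac aK(\vy-\vx)\right),\qquad a\in[0,K].
\]
Then $\vp_a\in\Gamma\cap2P$ and $\vp_{a+1}-\vp_a\in\frac4KP$.

Choose $a\in[0,K-1]$ with $\sigma(\vp_a)>0\geq\sigma(\vp_{a+1})$. Then $\sigma(\vp_a)\geq\Delta$, and either $\vp_{a+1}=\zero$ or $\sigma(\vp_{a+1})\leq-\Delta$. In both cases, there is a set $I$ of $\Delta$ coordinates on which $\sgn(\vp_a[i])\neq\sgn(\vp_{a+1}[i])$. For $i\in I$,
\[
\max\{1,\abs{\vp_a[i]}\}\leq\abs{\vp_{a+1}[i]-\vp_a[i]}\leq\frac{4b_i}K.
\]
Let $P_I$ be obtained from $P$ by replacing $b_i$ with $4b_i/K$ for all $i\in I$. The last inequality shows that $P_I$ is admissible and that $\vp_a\in2P_I$.

Among the admissible boxes $P_I$ with $\abs I=\Delta$, let $P'$ be one with the most points of $\Lambda$. The triple $(\vy-\vx,a,\vp_a)$ determines $(\vx,\vy)$. By~\eqref{eq:doubling}, its three entries take at most $4^r\abs S$, $K$, and $2^r4^r\abs{\Lambda\cap P'}$ values, respectively. Hence,
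\[
\abs S^2/9\leq32^rK\,\abs S\,\abs{\Lambda\cap P'}.
\]
Together with~\eqref{eq:toS}, this gives
\[
\abs{\Lambda\cap P}\leq9\,(64rK_s)^rK\,\abs{\Lambda\cap P'}=(K/4)^2\abs{\Lambda\cap P'}.
\]
Since $v(P')=(4/K)^\Delta v(P)$, we obtain~\eqref{eq:step}.
\end{IEEEproof}

\begin{theorem}\label{thm:lattice}
Let $1\leq N\leq h^t$ and $j\eqdef\ceil{\log_hN}$. If a lattice $\Lambda\subseteq\Z^n$ is an $(N,1)$-reconstruction code, then
\[
\abs{\Z^n/\Lambda}\geq c_t\,\kp^{\min\{n,\,2t-j\}-4\sqrt t-1},
\]
where $c_t>0$ depends only on $t$.
\end{theorem}

\begin{IEEEproof}
By adjusting $c_t$, we may assume that $b\eqdef\floor{(h-1)/2}\geq1$. Let $r\eqdef\min\{n,2t-j\}-\ceil{2\sqrt t}$. If $r<t$, the claim follows from~\eqref{eq:weak}. Assume that $r\geq t$, and let $\Lambda'\eqdef\{\vx\in\Z^r:(\vx,\zero)\in\Lambda\}$.

Let $\vx\in\Lambda'$ be non-zero with $\norm{\vx}_\infty\leq2b\leq h-1$. The codewords $\zero$ and $(\vx,\zero)$ lie in a common $r$-box. Suppose that $\vx$ has at most $t$ positive entries and at most $t$ negative entries. Then each of the two codewords leads in at least $r-t$ of the first $r$ coordinates. By Lemma~\ref{lm:intersection}, their error balls have at least $h^{2t-r}\geq h^j\geq N$ common points, a contradiction. Hence,
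\[
\abs{\sigma(\vx)}\geq\Delta\eqdef2t+2-r\geq2\sqrt t.
\]

Since $2r/\Delta\leq2\sqrt t$, Lemma~\ref{lm:latticecount} shows that each coset of $\Lambda$ contains at most $C_rb^{2\sqrt t}$ points of $[0,b]^r\times\{0\}^{n-r}$. Thus, $\abs{\Z^n/\Lambda}\geq(b+1)^r/(C_rb^{2\sqrt t})$. The theorem follows, because $\kp/4\leq b+1\leq\kp$ and $r\leq2t$.
\end{IEEEproof}

\section{Lattice Codes for Asymmetric Errors}\label{sec:constr}
In this section we take $\km=0$ and construct lattice packings with fewer than $2t$ symbols of redundancy. The first construction shows that the term $\sqrt t$ in Theorem~\ref{thm:lattice} has the right order. It uses linear forms in general position.

\begin{lemma}\label{lm:forms}
Let $\ell\geq1$ and $d_1,\dots,d_m\in[0,\ell]$. There are integer linear forms $F_1,\dots,F_m$ on $\Z^\ell$, where $F_a$ depends only on the first $d_a$ variables, with the following property. If the first non-zero entry of $\vv\in\Z^\ell$ is in position $p$, then at most $\ell-1$ indices $a$ satisfy both $d_a\geq p$ and $F_a(\vv)=0$.
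\end{lemma}

\begin{IEEEproof}
Let $U_d$ be the space of rational linear forms in the first $d$ variables. We choose the forms one at a time. Take $F_a\in U_{d_a}$ outside every subspace that is spanned by some of the earlier forms and does not contain $U_{d_a}$. This is possible because a rational vector space is not a finite union of proper subspaces. After scaling, $F_a$ has integer coefficients.

Given $\vv$, consider the forms $F_a$ with $d_a\geq p$ that vanish at $\vv$. A subspace spanned by some of them does not contain the $p$-th coordinate form, so it contains no $U_d$ with $d\geq p$. Thus, each of these forms lies outside the span of the preceding ones. They are therefore linearly independent. Since they all vanish at $\vv\neq\zero$, there are at most $\ell-1$ of them.
\end{IEEEproof}

\begin{theorem}\label{thm:sqrt}
Let $t\geq2$ and $\ell\eqdef\floor{\sqrt{t/2}}$. There is a lattice packing of $\cB(2t,t,\kp,0)$ of index $O_t(\kp^{2t-\ell/3})$.
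\end{theorem}

\begin{IEEEproof}
Since $t-\ell\geq\ell(2\ell-1)$, we can assign a \emph{level} $l(a)\in[1,\ell]$ to each $a\in[1,t-\ell]$ so that every level is used at least $2\ell-1$ times. A single application of Lemma~\ref{lm:forms} provides, for every $a$, a form $g_a$ in the first $l(a)-1$ variables and a form $f_a$ in all $\ell$ variables. Let $A\geq1$ be an integer, depending only on $t$, such that all these forms are at most $A\norm{\vv}_\infty$ in absolute value. Set
\[
Q\eqdef\ceil*{(4A\kp)^{1/3}},\qquad M\eqdef(3A+1)\kp+1.
\]
Define a linear map $\phi:\Z^\ell\to\Z^{2t}$ whose coordinates are the following $t$ pairs:
\begin{align}
&\pm Q^2\vv[i],&&i\in[1,\ell],\label{eq:anchor}\\
&Q\vv[l(a)]\pm\big(Q^2g_a(\vv)+f_a(\vv)\big),&&a\in[1,t-\ell].\label{eq:pair}
\end{align}
Let $I$ be the set of the $\ell$ coordinates in~\eqref{eq:anchor} that carry the plus sign, and let
\[
\Lambda\eqdef\{\phi(\vv)+M\vy:\vv\in\Z^\ell,\ \vy\in\Z^{2t},\ \vy[i]=0\text{ for all }i\in I\}.
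\]
This lattice has a triangular generator matrix, and its index is $Q^{2\ell}M^{2t-\ell}=O_t(\kp^{2t-\ell/3})$.

Let $\vx=\phi(\vv)+M\vy$ be non-zero with $\norm{\vx}_\infty\leq\kp$. The coordinates in $I$ show that $\norm{\vv}_\infty\leq\kp/Q^2\leq Q/(4A)$. Hence, $\norm{\phi(\vv)}_\infty\leq3A\kp$, which forces $\vy=\zero$ and $\vv\neq\zero$. Moreover, $\abs{f_a(\vv)}\leq Q/4$ and $\abs{Q\vv[l(a)]}\leq Q^2/4$. Thus, the signs in~\eqref{eq:pair} are decided by the first non-zero number among $g_a(\vv)$, $\vv[l(a)]$ and $f_a(\vv)$.

Let $\vv[p]$ be the first non-zero entry of $\vv$. Replacing $\vx$ with $-\vx$ if needed, we assume that $\vv[p]>0$. There are three cases for a pair in~\eqref{eq:pair}.
\begin{enumerate}
\item If $l(a)=p$, then $g_a(\vv)=0$, and both entries are positive.
\item If $l(a)>p$, then exactly one entry is positive, unless $g_a(\vv)=0$.
\item If $l(a)<p$, then $g_a(\vv)=\vv[l(a)]=0$, and exactly one entry is positive, unless $f_a(\vv)=0$.
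\end{enumerate}
By Lemma~\ref{lm:forms}, the last two cases have at most $\ell-1$ exceptions in total. Each pair in~\eqref{eq:anchor} also has one positive entry, with at most $\ell-1$ exceptions. Therefore, $\vx$ has at least
\[
t+(2\ell-1)-2(\ell-1)=t+1
\]
positive entries. By Proposition~\ref{prop:criterion}, $\Lambda$ is a packing.
\end{IEEEproof}

Combining Theorem~\ref{thm:sqrt} with the case $N=1$ of Theorem~\ref{thm:lattice}, we obtain the order of the second term for lattices of length $2t$.

\begin{corollary}
Fix $t\geq2$ and let $\kp\to\infty$. The least index of a lattice packing of $\cB(2t,t,\kp,0)$ is $\kp^{2t-\Theta(\sqrt t)}$, where the implied constants are absolute.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:sqrt} also limits what can be proved for arbitrary codes. Some coset of $\Lambda$ meets $[0,\kp]^{2t}$ in $\Omega_t(\kp^{\ell/3})$ points, and these points are pairwise $(t+1)$-comparable. Hence, the exponent $2/3$ in Theorem~\ref{thm:main} cannot be lowered below $1/2$. Appending two constant coordinates shows the same for Corollary~\ref{cor:comparable}.
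\end{remark}

The second construction saves only half a symbol, but it works for every length and uses a cyclic group.

\begin{theorem}\label{thm:half}
For all $n\geq2t$, there is a lattice packing of $\cB(n,t,\kp,0)$ of index $O_{n,t}(\kp^{2t-1/2})$.
\end{theorem}

\begin{IEEEproof}
All implied constants in this proof depend only on $n$ and $t$. Let $w\eqdef2t$ and $\alpha_i\eqdef(2w)^i$ for $i\in[1,n]$. For a large integer $Q$, take the group $G=\Z_{Q^{2w-1}}$ and the vector $\vs\in G^n$ with
\[
\vs[i]\eqdef(1-\alpha_iQ)^{-2}\bmod Q^{2w-1}.
\]
Let $\Lambda\eqdef\{\vx\in\Z^n:\vx\cdot\vs=0\}$. Fix a set $S\subseteq[1,n]$ of size $w$, and let $\Lambda_S\subseteq\Z^S$ consist of the vectors of $\Lambda$ supported on $S$. Every $\vs[i]$ is a unit, so both $\Lambda$ and $\Lambda_S$ have index $Q^{2w-1}$.

We first find a short positive vector in $\Lambda_S$. By partial fractions, there are rational numbers $\tau_i,u_i$, independent of $Q$, such that
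\begin{equation}\label{eq:partial}
\frac{z^{2w-1}}{\prod_{i\in S}(1-\alpha_iz)^2}=\sum_{i\in S}\frac{\tau_iz+u_i}{(1-\alpha_iz)^2}.
\end{equation}
Multiplying by $(1-\alpha_iz)^2$ and differentiating shows that $\tau_i=\theta_i'(1/\alpha_i)$, where
\[
\theta_i(z)\eqdef\frac{z^{2w-1}}{\prod_{a\in S\setminus\{i\}}(1-\alpha_az)^2}.
\]
We have $\theta_i(1/\alpha_i)>0$, and
\[
\frac{\theta_i'(1/\alpha_i)}{\alpha_i\,\theta_i(1/\alpha_i)}=2w-1-2\sum_{a\in S\setminus\{i\}}\frac{\alpha_a}{\alpha_a-\alpha_i}\geq2w-1-2(w-1)\frac{2w}{2w-1}=\frac1{2w-1}.
\]
Hence, $\tau_i>0$ for all $i\in S$. Let $D>0$ be a common denominator of all the $\tau_i$ and $u_i$, and define $\vp[i]\eqdef D(\tau_iQ+u_i)$. Setting $z=Q$ in~\eqref{eq:partial} shows that $\vp\in\Lambda_S$. For large $Q$, the entries of $\vp$ are positive and of size $O(Q)$.

Next, fix $i_0\in S$. The $w-1$ vectors
\begin{equation}\label{eq:long}
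(1-\alpha_iQ)^2\ve_i-(1-\alpha_{i_0}Q)^2\ve_{i_0},\qquad i\in S\setminus\{i_0\},
\end{equation}
lie in $\Lambda_S$ and have entries of size $O(Q^2)$. They span the real hyperplane $\sum_{i\in S}\vx[i]/(1-\alpha_iQ)^2=0$, which does not contain $\vp$.

Suppose that $\vx\in\Lambda_S$ has $\norm{\vx}_\infty\leq\kp$ and is not a real multiple of $\vp$. Then $\vx$, $\vp$, and some $w-2$ of the vectors in~\eqref{eq:long} are linearly independent. Their determinant is a non-zero multiple of the index $Q^{2w-1}$, and its absolute value is $O(\kp\cdot Q\cdot Q^{2(w-2)})$. Thus, $Q^2=O(\kp)$.

Now take $Q=\ceil{C\sqrt{\kp}}$ with $C=C(n,t)$ large enough to exclude this for every $S$. Then every non-zero vector of $\Lambda\cap[-\kp,\kp]^n$ with weight at most $2t$ has $2t\geq t+1$ entries of the same non-zero sign. A vector of larger weight automatically has $t+1$ such entries. By Proposition~\ref{prop:criterion}, $\Lambda$ is a packing, and its index is $Q^{4t-1}=O(\kp^{2t-1/2})$.
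\end{IEEEproof}

For $t=1$ and $n\geq3$, the exponent in Theorem~\ref{thm:half} is optimal among lattices~\cite{Ste84,HicSte86}. By Theorem~\ref{thm:sqrt}, it is not optimal for $n=2t$ and large $t$. We do not know whether it is optimal once $n$ is sufficiently large in terms of $t$.

\end{document}
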